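\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\g{{\mathfrak g}}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\MN{{\cal M}_{\cal N}}
\def\K{K\"ahler\ }
\def\proof{{\noindent{\it Proof.\ \ }}}
\newtheorem{Th}{THEOREM}[section]
\newtheorem{prop}[Th]{PROPOSITION}
\newtheorem{lem}[Th]{LEMMA}
\numberwithin{equation}{section}

\title{A converse to the Goldman--Millson theorem and Murphy's law for
K\"ahler groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The representation scheme of a \K group is quadratic at every semisimple
representation. We study which singularities actually occur. Every quadratic
cone $C$ defined over a cyclotomic field is the Kuranishi space of a flat
orthogonal bundle with finite monodromy on a smooth projective surface, and the
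singularity of the representation scheme at this bundle is the one-point union
of $C$ and its complex conjugate. At non-semisimple representations every
singularity defined over $\Q$ occurs. In the opposite direction, we derive
restrictions beyond quadraticity from the Hodge--Riemann relations, for compact
\K manifolds and for unitary representations of open ones.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the singularities of the scheme $\Hom(\Gamma,G)$, where
$\Gamma$ is the fundamental group of a \K manifold and $G$ is a complex linear
algebraic group. By a {\it quadratic cone} we mean a closed subscheme of a
vector space whose ideal is generated by quadratic forms.

Let the manifold be compact. Goldman and Millson \cite{GM} proved that the germ
of $\Hom(\Gamma,G)$ at a representation with relatively compact image is the
germ of a quadratic cone. Simpson \cite{Si} extended this to semisimple
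representations. The Kuranishi space of a holomorphic bundle with a flat unitary
connection is a quadratic cone as well \cite{GM,Na}. Foth \cite{Fo} treated the
complement $U$ of a divisor with normal crossings: the space of unitary
representations of $\pi_1(U)$ with local monodromies in prescribed conjugacy
classes $\cal N$ is quadratic, and so is the moduli space $\MN$ of the
irreducible ones.

These theorems are upper bounds. They do not say which cones occur, and they say
nothing about non-semisimple representations. We address both questions. For a
cone $C\subset\C^r$ let $\bar C$ be the complex conjugate cone, and put
$$C\vee\bar C=\{(x,y)\in C\times\bar C:\ x_ay_b=0\ \mbox{ for all } a,b\}.$$
This is the union of $C$ and $\bar C$ along their vertices. Our main result is
the following.

\medskip\noindent
{\bf THEOREM \ref{Th:main}} {\it Let $C$ be a quadratic cone defined over a
cyclotomic field. There exist a smooth projective surface $X$, an integer $n$ and
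a representation $\rho:\pi_1(X)\to G=SO_n(\C)$ with finite image such that:

(a) the connected component of $\rho$ in $\Hom(\pi_1(X),G)$ is a fibre bundle over
the orbit of $\rho$ with fibre $C\vee\bar C$;

(b) for a parabolic subgroup $P\subset G$ containing the image of $\rho$, the
component of $\rho$ in $\Hom(\pi_1(X),P)$ is a fibre bundle over the orbit of
$\rho$ with fibre $C$;

(c) the Kuranishi space of the holomorphic $G$-bundle defined by $\rho$ is the
germ $(C,0)$.}
\medskip

Parts (b) and (c) are converses to the theorems of Goldman--Millson and Nadel.
The restriction on the field is necessary in (b), as we explain after the proof.

Call a representation {\it simple} if its only endomorphisms are the scalars. A
simple representation need not be irreducible. The same construction shows that
without semisimplicity there is no restriction at all.

\medskip\noindent
{\bf THEOREM \ref{Th:murphy}} {\it Every projective scheme defined over a
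cyclotomic field is an open and closed subspace of the moduli space of simple
representations $\pi_1(X)\to GL_n(\C)$, for some smooth projective surface $X$ and
some $n$. Up to smooth factors, the singularities of the schemes
$\Hom(\pi_1(X),GL_n(\C))$ are exactly the singularities at complex points of
schemes of finite type over $\Q$.}
\medskip

In part (a) of the main theorem one cannot always replace $C\vee\bar C$ by $C$.
For reductive $G$, quadraticity is not the only restriction.

\medskip\noindent
{\bf THEOREM \ref{Th:HR}} {\it Let $Q$ be the quadratic cone of a reductive
representation of a compact \K group in a reductive group, or of a unitary
representation of $\pi_1(U)$ with prescribed local conjugacy classes.

(a) The number of essential variables of $Q$ is even.

(b) If $Q$ is a complete intersection, then it is the zero fibre of the moment map
for the linear action of the centralizer of the representation.

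(c) If the centralizer has central Lie algebra, then the reduced scheme of $Q$ is
a finite union of linear subspaces, and $Q$ is either smooth or not a complete
intersection.}
\medskip

For example, neither the double point $x^2=0$ nor the surface singularity
$xy=z^2$ occurs at such a representation, even up to a smooth factor. By Theorem
\ref{Th:murphy} both occur at non-semisimple ones. The consequences for $\MN$
are given in Theorem \ref{Th:MN}. We do not obtain a complete list of the cones
that occur at semisimple points for reductive $G$. Theorems \ref{Th:main} and
\ref{Th:HR} bound that list from below and from above.

Universality theorems for representation schemes are due to Kapovich and Millson,
for Artin groups \cite{KM1} and for $3$-manifold groups \cite{KM2}. In \cite{KM1}
universality serves to show that certain groups are {\it not} fundamental groups
of smooth varieties. The name ``Murphy's law'' is Vakil's \cite{Va}. Jelisiejew
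\cite{Je} proved it up to retraction for Hilbert schemes of points, which are
closely related to representations of free abelian groups. Non-reduced rigid
local systems were constructed by de Jong, Esnault and Groechenig \cite{dJEG}.
The recent work \cite{Le,BBT,CDHP} describes the local rings of representation
schemes of open varieties by means of weights and mixed Hodge or twistor
structures. In the compact case the linearity statement in Theorem
\ref{Th:HR}(c) is essentially known: it comes from Verbitsky's theorem on singular
hyperk\"ahler varieties \cite{Ve} and the hyperk\"ahler structure of \cite{Fu}. We
give a short algebraic proof that also covers the open case.

The groups in Theorems \ref{Th:main} and \ref{Th:murphy} have the form
$\Lambda\rtimes F$, with $\Lambda$ a lattice and $F$ finite. Their deformation
cones are schemes of $F$-equivariant commuting matrices. The difficulty is that
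$F$ must act almost irreducibly, in order to leave only the variables we want,
and yet only the equations we want must appear. We first write the equations of
$C$ as matrix coefficients of a finite group, inside a family of operators that
commute identically. We then tensor with matrices that commute or anticommute
according to a graph, and this switches on exactly the chosen coefficients. The
change of commutation signs is a form of the cocycle twist of \cite{Sc}. The
passage to projective schemes in Section 5 uses the idea of the three-vertex
Beilinson quiver, as in \cite{Hi,Re}.

\section{Virtually abelian fundamental groups}

Let $k\ge3$, $\zeta=e^{2\pi\sqrt{-1}/k}$, and let $\mu_k$ be the group generated
by $\zeta$. Let $F$ be a finite group acting linearly on a free
$\Z[\zeta]$-module $\Lambda$ of finite rank. Put $\Gamma=\Lambda\rtimes F$.

\begin{lem}\label{lem:proj}
The group $\Gamma$ is the fundamental group of a smooth projective surface.
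\end{lem}

\proof Choose $\Phi\subset(\Z/k)^\times$ containing exactly one element of each
pair $\pm\nu$, with $-1\in\Phi$. Embed $\Z[\zeta]$ in $\C^\Phi$ by
$\zeta\mapsto(\zeta^\nu)_{\nu\in\Phi}$. The quotient $A_0$ is an abelian variety
with complex multiplication. Hence $A=\Lambda\otimes_{\Z[\zeta]}A_0$ is an abelian
variety on which $F$ acts, fixing the origin, and $\pi_1(A)=\Lambda$. By Serre
\cite{Se} there is a simply connected smooth projective surface $M$ with a free
action of $F$. The smooth projective variety $(A\times M)/F$ has fundamental
group $\Gamma$. By the Lefschetz theorem so does a general complete intersection
surface $X$ in it. $\bigcirc$

\medskip
Let $G$ be a connected complex linear algebraic group with Lie algebra $\g$, let
$\sigma:F\to G$ be a homomorphism, and let $Z$ be its centralizer. Let
$\rho:\Gamma\to G$ be the extension of $\sigma$ which is trivial on $\Lambda$. In
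the vector space $\Hom_F(\Lambda,\g)$ of $F$-equivariant additive maps consider
the quadratic cone
\begin{equation}\label{eq:Q}
Q=\{u:\ [u(\lambda),u(\lambda')]=0\ \mbox{ for all }\lambda,\lambda'\in\Lambda\}.
\end{equation}

\begin{prop}\label{prop:comp}
The germ of $\Hom(\Gamma,G)$ at $\rho$ is the product of $(Q,0)$ and a smooth
germ. If $u(\lambda)$ is nilpotent for every $u\in Q(\C)$ and every $\lambda$,
then the connected component of $\rho$ is $G$-equivariantly isomorphic to
$G\times^ZQ$.
\end{prop}

\proof The first cohomology of a finite group vanishes in characteristic zero.
So every $G$-orbit is an open, and hence also closed, subscheme of $\Hom(F,G)$
\cite{We}. The preimage in $\Hom(\Gamma,G)$ of the orbit of $\sigma$ is
$G\times^ZR$, where $R$ is the scheme of $F$-equivariant homomorphisms
$\Lambda\to G$.

Embed $G$ in a general linear group, and let $B$ be an Artin local $\C$-algebra.
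The finite series $\exp$ and $\log$ are inverse bijections between the elements of
$\g\otimes B$ with nilpotent reduction and the elements of $G(B)$ with unipotent
reduction. They preserve commutation and are $F$-equivariant. Therefore
$u\mapsto\exp\circ\,u$ identifies the completed local ring of $Q$ at any point $u$
with nilpotent values and that of $R$ at $\exp\circ\,u$. Taking $u=0$ gives the
first statement.

Under the second hypothesis, $\exp$ defines an algebraic morphism $Q\to R$. It is
\'etale and injective, hence an open immersion. Its image is the closed set of
homomorphisms with unipotent values. Since $Q$ and $G$ are connected, the
statement follows. $\bigcirc$

\medskip
We shall also use the cohomological meaning of $Q$. We have
$H^i(\Gamma,\g)=\Hom_F(\wedge^i\Lambda,\g)$, and (\ref{eq:Q}) says that the cup
square of $u$ vanishes. Moreover $H^1(\Gamma,\g)=H^1(X,\g)$, and
$H^2(\Gamma,\g)$ injects into $H^2(X,\g)$. Thus
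\begin{equation}\label{eq:cup}
Q=\{u\in H^1(X,\g):\ [u,u]=0\}.
\end{equation}
The identification $H^1(X,\g)=(H^1(A)\otimes\g)^F$ respects Hodge decompositions.

\section{Construction of the representation and universality}

Let $C\subset\C^r$, $r\ge1$, be defined by quadratic forms $f_1,\dots,f_s$ with
coefficients in $\Q(\zeta)$. We may take $k$ even and at least $4$. After scaling,
each $f_j$ is a sum of at most $t$ terms $\zeta^cx_ax_b$, with repetitions
allowed. We write $f_j(x,x')$ for the symmetric bilinear form with
$f_j(x,x)=f_j(x)$.

Put $m=2t+3$ and $I=\{1,\dots,r\}\times\{1,\dots,m\}$. We call
$\{a\}\times\{1,\dots,m\}$ the $a$-th block of $I$. Let $V=V_+\oplus V_-$, where
$V_+$ has a basis $(e_i)_{i\in I}$ and $V_-$ has a basis $(e_i^*)_{i\in I}$. We
give $V$ the symmetric form for which $V_\pm$ are isotropic and
$\langle e_i,e_{i'}^*\rangle=\delta_{ii'}$.

Let $\Sigma$ be the finite group of isometries of $V$ whose matrices in this
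basis are monomial with non-zero entries in $\mu_k$. Its diagonal subgroup acts on
the coordinate lines by distinct characters, and $\Sigma$ permutes these lines
transitively. So $V$ is irreducible.

Let $\Delta={\mathfrak S}_m^r\times\mu_k\subset\Sigma$. Here the first factor
permutes the indices within each block, and $\epsilon\in\mu_k$ acts on $V_\pm$ by
$\epsilon^{\pm1}$. Let $\psi:\Delta\to\mu_k$ be the projection. The eigenspaces of
$\Delta$ in $V$ for $\psi$ and for $\psi^{-1}$ consist respectively of the vectors
$$x=\sum_{(a,l)\in I}x_a\,e_{(a,l)},\qquad y=\sum_{(a,l)\in I}y_a\,e^*_{(a,l)}.$$
We identify each of them with $\C^r$. From now on $x,x'$ lie in the first and
$y,y'$ in the second.

\begin{lem}\label{lem:coef}
There are $g_1,\dots,g_s\in\Sigma$, and $g_{ab}\in\Sigma$ for $a<b$, such that
\begin{align*}
\langle x',g_jx\rangle&=2f_j(x,x'),&
\langle y',g_jy\rangle&=2\bar f_j(y,y'),\\
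\langle x',g_{ab}x\rangle&=x_ax'_b-x_bx'_a,&
\langle y',g_{ab}y\rangle&=y_ay'_b-y_by'_a.
\end{align*}
Moreover the set $\Xi=\bigcup_j\Delta g_j\Delta$ is disjoint from $\Xi^{-1}$, and
$\Xi\cup\Xi^{-1}$ contains neither $1$ nor any $g_{ab}$.
\end{lem}

\proof Fix $j$. For each term $\zeta^cx_ax_b$ of $f_j$ choose distinct indices $i$
and $i'$ in the blocks $a$ and $b$, using disjoint pairs for different terms. Let
$g_j$ act by
$$e_i\mapsto\zeta^ce_{i'}^*,\quad e_{i'}\mapsto\zeta^ce_i^*,\quad
e_i^*\mapsto\zeta^{-c}e_{i'},\quad e_{i'}^*\mapsto\zeta^{-c}e_i.$$
At least three indices remain. For one of them let $g_j$ multiply $e_i$ by $\zeta$
and $e_i^*$ by $\zeta^{-1}$, and let it fix the other basis vectors. Since
$V_\pm$ are isotropic, the remaining indices contribute nothing to the pairings.
This gives the first line of formulas.

For $g_{ab}$ choose $i$ and $i'$ in the blocks $a$ and $b$, put
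$$e_i\mapsto e_{i'}^*,\quad e_{i'}\mapsto-e_i^*,\quad
e_i^*\mapsto e_{i'},\quad e_{i'}^*\mapsto-e_i,$$
and fix the other basis vectors. This gives the second line.

Attach to $g\in\Sigma$ the unordered list of the non-zero entries of its block
$V_+\to V_+$. Multiplying $g$ on either side by an element of $\Delta$ multiplies
the whole list by one scalar. The lists of $g_j$ and $g_j^{-1}$ are
$(1,\dots,1,\zeta)$ and $(1,\dots,1,\zeta^{-1})$, with at least two entries $1$.
The lists of $1$ and $g_{ab}$ are constant. As $1,\zeta,\zeta^{-1}$ are distinct,
the last assertion follows. $\bigcirc$

\medskip
Let $E=\Sigma/\Delta$, with base point $o$. Draw an arrow $go\to g'o$ whenever
$g^{-1}g'\in\Xi$. By Lemma \ref{lem:coef} this $\Sigma$-invariant directed graph
has no loops and no pairs of opposite arrows.

Let $S=\bigotimes_{h\in E}\C^2$, with the product of the standard symmetric forms.
Let $\alpha_h$ and $\beta_h$ act on the $h$-th factor by
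$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. They generate a
finite group $\Pi$ of isometries of $S$. It is normalized by $\Sigma$, which acts
on $S$ by permuting the factors. Put
$$\gamma_h=\alpha_h\prod_{h\to h'}\beta_{h'}.$$

\begin{lem}\label{lem:signs}
The matrices $\gamma_h$ are symmetric and invertible, and
$g\gamma_hg^{-1}=\gamma_{gh}$ for $g\in\Sigma$. Two of them anticommute if their
indices are joined by an arrow, and commute otherwise. The line $\C\gamma_h$ is a
full eigenspace for the conjugation action of $\Pi$ on $\End(S)$, and different
$h$ give different characters.
\end{lem}

\proof The factors of $\gamma_h$ are symmetric, and they commute because there are
no loops. Moving $\gamma_h$ past $\gamma_{h'}$ produces one sign for each arrow
between $h$ and $h'$. The monomials in the $\alpha_h$ and $\beta_h$ in which each
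occurs at most once form a basis of $\End(S)$, and $\Pi$ acts on them by pairwise
distinct characters. $\bigcirc$

\medskip
Let $W=\C p\oplus V\oplus\C p'$, where $p,p'$ are isotropic vectors orthogonal to
$V$ with $\langle p,p'\rangle=1$. Let $z$ be the isometry of $W$ with
$zp=\zeta p$, $zp'=\zeta^{-1}p'$ and $z|_V=1$. The finite group
$$F=\langle z\rangle\times(\Pi\rtimes\Sigma)$$
acts on $W\otimes S$: the element $z$ acts on $W$, the group $\Pi$ acts on $S$,
and $\Sigma$ acts on both, fixing $p$ and $p'$. Since $W$ and $S$ have even
dimension, we obtain
$$\sigma:F\to SO(W\otimes S).$$
The summands $p\otimes S$, $V\otimes S$ and $p'\otimes S$ are irreducible and
pairwise non-isomorphic.

Let $\theta$ be the character of $F_0=\langle z\rangle\times(\Pi\rtimes\Delta)$
which sends $z$ to $\zeta$, equals $\psi$ on $\Delta$, and on $\Pi$ is the
character of the line $\C\gamma_o$. It is well defined because $\Delta$ fixes
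$\gamma_o$, and its values lie in $\mu_k$. Let $\Lambda$ be the
$\Z[\zeta][F]$-module induced from $\theta$. It is free over $\Z[\zeta]$, so
Section 2 applies to $\Gamma=\Lambda\rtimes F$.

\begin{prop}\label{prop:eq}
For $G=GL(W\otimes S)$, the space $\Hom_F(\Lambda,\g)$ has coordinates
$x,x',y,y'\in\C^r$, and the ideal of the cone $Q$ is generated by
\begin{equation}\label{eq:ideal}
x_ay'_b,\quad x'_ay_b,\quad x_ax'_b-x_bx'_a,\quad y_ay'_b-y_by'_a,\quad
f_j(x,x'),\quad \bar f_j(y,y').
\end{equation}
The maps with values in $\mathfrak{so}(W\otimes S)$ are those with $x=x'$ and
$y=y'$. All values of every $u\in Q(\C)$ are nilpotent.
\end{prop}

\proof We have
$\Lambda\otimes_\Z\C=\bigoplus_{\nu\in(\Z/k)^\times}{\rm Ind}_{F_0}^F\theta^\nu$.
By Frobenius reciprocity, $\Hom_F(\Lambda,\g)$ is the direct sum of the
$\theta^\nu$-eigenspaces of $F_0$ in $\g$. Each $\nu$ is odd, so $\theta^\nu$ and
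$\theta$ agree on $\Pi$. By Lemma \ref{lem:signs} all these eigenspaces lie in
$\End(W)\otimes\gamma_o$.

The eigenvalues of $z$ on $\End(W)$ are $1,\zeta^{\pm1},\zeta^{\pm2}$. As $k$ is
even, only $\zeta^{\pm1}$ are primitive $k$-th roots of unity. So only
$\nu=\pm1$ contribute. The eigenspaces of $z$ for $\zeta$ and $\zeta^{-1}$ consist
of the following operators, where $v,v'\in V$ and $e$ runs through $V$:
\begin{align*}
\xi(v,v'):&\quad p'\mapsto v,\quad e\mapsto-\langle v',e\rangle p,\quad
p\mapsto0;\\
\eta(v,v'):&\quad p\mapsto v,\quad e\mapsto-\langle v',e\rangle p',\quad
p'\mapsto0.
\end{align*}
They depend $\Sigma$-equivariantly on $(v,v')$, and they are skew exactly when
$v=v'$. Taking eigenspaces of $\Delta$, we find that $u$ is given by the two
elements $\xi(x,x')\otimes\gamma_o$ and $\eta(y,y')\otimes\gamma_o$. Since
$\gamma_o$ is symmetric, the assertion about $\mathfrak{so}$ follows.

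The ideal of $Q$ is generated by the matrix entries of the commutators among the
$F$-translates of these two elements. Up to scalars the translates are
$$\xi_g=\xi(gx,gx')\otimes\gamma_{go},\qquad
\eta_g=\eta(gy,gy')\otimes\gamma_{go},\qquad g\in\Sigma.$$
By equivariance it is enough to consider $[\xi_1,\xi_g]$, $[\eta_1,\eta_g]$ and
$[\xi_1,\eta_g]$.

Let $T\in\End(W)$ send $p'$ to $p$ and kill $V$ and $p$. Then
$\xi(v,v')\xi(w,w')=-\langle v',w\rangle T$. Hence
\begin{equation}\label{eq:comm}
[\xi_1,\xi_g]=-\bigl(\langle x',gx\rangle-\varepsilon(g)\langle x,gx'\rangle\bigr)
\,T\otimes\gamma_o\gamma_{go},
\end{equation}
where $\varepsilon(g)=-1$ for $g\in\Xi\cup\Xi^{-1}$ and $\varepsilon(g)=1$
otherwise. If $\varepsilon(g)=1$, the coefficient in (\ref{eq:comm}) is an
alternating form in $(x,x')$. The elements $g_{ab}$ give all the minors
$x_ax'_b-x_bx'_a$. If $g\in\Delta g_j^{\pm1}\Delta$, the coefficient is a root of
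unity times $4f_j(x,x')$. In the same way the commutators $[\eta_1,\eta_g]$ give
exactly the minors of $(y,y')$ and the forms $\bar f_j(y,y')$.

Each entry of $\xi(v,v')\eta(w,w')$ and of $\eta(w,w')\xi(v,v')$ is a bilinear form
in $(v,w')$ or in $(v',w)$. So the entries of $[\xi_1,\eta_g]$ lie in the span of
the monomials $x_ay'_b$ and $x'_ay_b$. On $V$ the commutator
$[\xi(x,x'),\eta(y,y')]$ is the map
$$e\mapsto-\langle y',e\rangle x+\langle x',e\rangle y.$$
Since $x\in V_+$ and $y\in V_-$, all these monomials occur as entries of
$[\xi_1,\eta_1]$. This proves (\ref{eq:ideal}).

Finally, with respect to the three summands of $W\otimes S$, the only blocks of
$u(\lambda)$ that can be non-zero are
\begin{equation}\label{eq:quiver}
p'\otimes S\ \underset{y'}{\overset{x}{\rightleftarrows}}\ V\otimes S\
\underset{y}{\overset{x'}{\rightleftarrows}}\ p\otimes S .
\end{equation}
Each block depends linearly on the indicated variable. At a point of $Q$ one arrow
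of each opposite pair vanishes. The remaining arrows contain no oriented cycle, so
$u(\lambda)$ is nilpotent. $\bigcirc$

\begin{Th}\label{Th:main}
Let $C$ be a quadratic cone defined over a cyclotomic field. There exist a smooth
projective surface $X$, an integer $n$ and a representation
$\rho:\pi_1(X)\to G=SO_n(\C)$ with finite image such that:

(a) the connected component of $\rho$ in $\Hom(\pi_1(X),G)$ is a fibre bundle over
the orbit of $\rho$ with fibre $C\vee\bar C$;

(b) for a parabolic subgroup $P\subset G$ containing the image of $\rho$, the
component of $\rho$ in $\Hom(\pi_1(X),P)$ is a fibre bundle over the orbit of
$\rho$ with fibre $C$;

(c) the Kuranishi space of the holomorphic $G$-bundle defined by $\rho$ is the
germ $(C,0)$.
\end{Th}

\proof Take $X$ from Lemma \ref{lem:proj} and $G=SO(W\otimes S)$, and let $\rho$
extend $\sigma$. Setting $x=x'$ and $y=y'$ in (\ref{eq:ideal}) leaves the equations
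$$x_ay_b=0,\qquad f_j(x)=0,\qquad\bar f_j(y)=0.$$
So the cone for $G$ is $C\vee\bar C$, and (a) follows from Proposition
\ref{prop:comp}.

Let $P$ be the stabilizer of the isotropic subspace $p\otimes S$. It contains
$\sigma(F)$. A map $u$ takes values in the Lie algebra of $P$ exactly when $y=0$.
So the cone for $P$ is $C$, which gives (b).

By \cite{GM,Na}, the Kuranishi space in (c) is the germ at $0$ of
$\{u\in H^{0,1}(X,\g):[u,u]=0\}$. By (\ref{eq:cup}) this is the intersection of
$C\vee\bar C$ with $H^{0,1}(X,\g)$. A functional on the summand of
$\Lambda\otimes\C$ with index $\nu$ has type $(1,0)$ if $\nu\in\Phi$ and type
$(0,1)$ otherwise. We chose $-1\in\Phi$. Hence $H^{0,1}(X,\g)$ is the subspace
$y=0$, and the intersection is $C$. $\bigcirc$

\medskip
The hypothesis on the field in (b) cannot be weakened. A finite subgroup of a
parabolic $P\subset SO_n(\C)$ lies in a Levi subgroup, and the complex
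representations of finite groups are defined over cyclotomic fields. So the Lie
algebra of $P$, with the action of the finite group, has a model over such a
field, and so does the cup product with these coefficients. Together with
\cite{GM} this gives an exact answer. {\it Up to smooth factors, the singularities
of $\Hom(\Gamma,P)$ at representations with finite image, where $\Gamma$ runs over
compact \K groups and $P$ over parabolic subgroups of special orthogonal groups,
are precisely the quadratic cones defined over cyclotomic fields.}

\section{Polarizations and the deformation theory of flat bundles}

Let $X$ be a compact \K manifold of dimension $d$. We treat two situations at
once.

(I) $U=X$, the group $G$ is connected reductive, and the image of
$\rho:\pi_1(U)\to G$ has reductive Zariski closure. We fix a harmonic metric
\cite{Co} and a \K form $\omega$. We let $B^\bullet$ be the algebra of smooth forms
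with coefficients in the flat bundle defined by ${\rm Ad}\circ\rho$.

(II) $U$ is the complement of a divisor with simple normal crossings, $\rho$ is
unitary, and $G=GL_N(\C)$. We consider the complexification of the space of
unitary representations with the same local conjugacy classes as $\rho$. We let
$\omega$ be a complete \K form on $U$ of Poincar\'e type, and $B^\bullet$ the
differential graded Lie algebra of \cite[Section 3]{Fo}. It is stable under
complex conjugation.

We use the following results, from \cite{GM,Si} in case (I) and from \cite{Ti,Fo}
in case (II). The differential is a sum $d'+d''$ of two operators that satisfy
the \K identities. The elements of $B^\bullet$ are square integrable, and harmonic
projection identifies the cohomology of $B^\bullet$ with the finite-dimensional
space $H^\bullet$ of square integrable harmonic forms. Every class has a
representative killed by both $d'$ and $d''$. The germ of the representation
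space at $\rho$ is the product of a smooth germ and the cone
$$Q=\{u\in H^1:\ [u,u]=0\}.$$
The bracket is symmetric on $H^1$, and $H^0$ is the Lie algebra of the centralizer
of $\rho$.

The metric defines on each fibre of the adjoint bundle an antilinear Lie algebra
involution $\tau$, whose fixed points form a compact real form. Choose an
invariant symmetric form on $\g$ with $\langle v,\tau v\rangle>0$ for $v\neq0$. For
a form $\alpha$ of type $(p,q)$ put $J\alpha=\sqrt{-1}^{\,q-p}\tau(\alpha)$. Define
the moment map $\mu:H^1\to(H^0)^*$ by
$$\mu(u)(v)=\int_U\langle v,[u,u]\rangle\,\omega^{d-1}.$$
Let $H^2_0\subset H^2$ be the space of classes $\alpha$ with
$\int_U\langle v,\alpha\rangle\omega^{d-1}=0$ for all $v\in H^0$. If $d=1$ then
$H^2_0=0$. If $d\ge2$ we put
$$(\alpha,\beta)=\int_U\langle\alpha\wedge\beta\rangle\,\omega^{d-2},\qquad
\alpha,\beta\in H^2.$$
Since $\omega$ is complete, these integrals may be computed with any closed square
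integrable representatives.

\begin{lem}\label{lem:J}
The operator $J$ induces an antilinear automorphism of the graded Lie algebra
$H^\bullet$, with $J^2=(-1)^i$ on $H^i$. If $d\geq2$, then $(\alpha,J\alpha)<0$ for
every non-zero $\alpha\in H^2_0$, and for all $u_1,\dots,u_4\in H^1$
\begin{equation}\label{eq:fund}
([u_1,u_2],[u_3,u_4])+([u_1,u_3],[u_2,u_4])+([u_1,u_4],[u_2,u_3])=0.
\end{equation}
\end{lem}

\proof On forms, $J$ is an antilinear isometry which preserves the bracket and
has square $(-1)^i$ in degree $i$. Write $d''=\bar\partial+\vartheta$ and
$d'=\partial+\vartheta^*$, where $\vartheta$ is the Higgs field; it is zero in case
(II). From $\tau\vartheta=-\vartheta^*$ we get
$$Jd''J^{-1}=\sqrt{-1}\,d',\qquad Jd'J^{-1}=-\sqrt{-1}\,d''.$$
Hence $J$ commutes with the Laplacian and with harmonic projection, and it
preserves the subalgebra of forms killed by $d'$ and $d''$. This gives the first
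assertion.

A harmonic $2$-form is the sum of $\omega v$, with $v\in H^0$, and a primitive
harmonic form. So $H^2_0$ is the space of primitive harmonic forms. The inequality
is then the pointwise Hodge--Riemann inequality.

For a $1$-form $u$, invariance and the Jacobi identity give
$\langle[u,u]\wedge[u,u]\rangle=\langle u\wedge[u,[u,u]]\rangle=0$. So
$([u,u],[u,u])=0$ on $H^1$. Identity (\ref{eq:fund}) is the polarization of this
equality. $\bigcirc$

\medskip
The {\it number of essential variables} of $Q$ is the codimension in $H^1$ of the
subspace $\{u:[u,H^1]=0\}$. It can be read off from the tangent cone, and it does
not change when a germ is multiplied by a smooth one.

\begin{Th}\label{Th:HR}
In situations (I) and (II) the following hold.

(a) The number of essential variables of $Q$ is even.

(b) If $Q$ is a complete intersection at $0$, then $Q=\mu^{-1}(0)$ as schemes.

(c) If $H^0$ is central in $\g$, then $Q_{\rm red}$ is a finite union of
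$J$-stable linear subspaces, and $Q$ is either equal to $H^1$ or not a complete
intersection at $0$.
\end{Th}

\proof (a) The subspace $\{u:[u,H^1]=0\}$ is $J$-stable. On the quotient, $J$ is
antilinear with square $-1$, so the quotient has even dimension.

If $d=1$, then $H^2_0=0$ and $Q=\mu^{-1}(0)$, and (b) and (c) are clear. Assume
that $d\ge2$. Let $L\subset H^2$ be the span of the brackets $[u,v]$ with
$u,v\in H^1$. It is $J$-stable.

(b) In a basis of $L$, the coordinates $q_1,\dots,q_l$ of $[u,u]$ are linearly
independent quadrics. So they form a minimal system of generators of the ideal of
$Q$ at $0$. If $Q$ is a complete intersection, they form a regular sequence and
are therefore algebraically independent. The identity $([u,u],[u,u])=0$ is a
quadratic relation among the $q_i$, so it must be the trivial relation. This means
that $(\ ,\ )$ vanishes on $L$.

If $\alpha\in L\cap H^2_0$, then $(\alpha,J\alpha)=0$, so $\alpha=0$ by Lemma
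\ref{lem:J}. Thus $L$ injects into $(H^0)^*$. It follows that the components of
$\mu$ span the same space of quadrics as the $q_i$.

(c) If $H^0$ is central, then $\mu=0$ and $L\subset H^2_0$. The last assertion
follows from (b). Note also that an element $\alpha\in L$ with
$(\alpha,J\alpha)=0$ is zero. We use this three times.

First let $u\in Q$ and $\alpha=[u,Ju]$. Then $J\alpha=-\alpha$. Identity
(\ref{eq:fund}) for $u,u,Ju,Ju$ gives $(\alpha,\alpha)=0$. Hence $[u,Ju]=0$. As
$[Ju,Ju]=J[u,u]=0$, the span of $u$ and $Ju$ lies in $Q$.

Next suppose also that $[u,v]=0$, and let $\beta=[u,Jv]$. Then $J\beta=-[Ju,v]$.
Identity (\ref{eq:fund}) for $u,Jv,Ju,v$ gives $(\beta,J\beta)=0$, because
$[u,Ju]=[u,v]=0$. Hence $[u,Jv]=0$.

Now let $Y$ be an irreducible component of $Q_{\rm red}$, and let $u\in Y$ be a
smooth point of $Q_{\rm red}$. Any $v\in T_uY$ is tangent to an arc
$u+tv+t^2w+\cdots$ in $Y$. Therefore $[u,v]=0$ and $[v,v]=-2[u,w]$. By
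(\ref{eq:fund}) for $u,w,Jv,Jv$,
$$([v,v],J[v,v])=-2([u,w],[Jv,Jv])=4([u,Jv],[w,Jv])=0.$$
So $[v,v]=0$, and the linear space $T_uY$ lies in $Q$. It contains $u$, because $Y$
is a cone, and it has the same dimension as $Y$. As $Y$ is the only component
through $u$, we get $Y=T_uY$. For the same reason $Y$ contains the span of $u$ and
$Ju$. Such points $u$ are dense in $Y$, so $Y$ is $J$-stable. $\bigcirc$

\medskip
In particular a hypersurface singularity that occurs in (I) or (II) is a quadric
of even rank. Every even rank $2e$ does occur. Take $U=\P^1$ minus $e+2$ points,
and $\rho=1\oplus\chi$, where $\chi$ sends each puncture to the same primitive root
of unity of order $e+2$. Then $H^1$ has dimension $2e$, and $Q=\mu^{-1}(0)$ is the
quadric $\sum_{i=1}^e x_iy_i=0$.

\section{Moduli of representations of $\pi_1$}

The group $PGL_n$ acts freely on the open subscheme of $\Hom(\Gamma,GL_n)$
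consisting of simple representations. The quotient is an algebraic space, the
moduli space of simple representations.

\begin{Th}\label{Th:murphy}
Every projective scheme $Y$ defined over a cyclotomic field is an open and closed
subspace of the moduli space of simple representations $\pi_1(X)\to GL_n(\C)$, for
some smooth projective surface $X$ and some $n$. Up to smooth factors, the
singularities of the schemes $\Hom(\pi_1(X),GL_n(\C))$ are exactly the
singularities at complex points of schemes of finite type over $\Q$.
\end{Th}

\proof After a Veronese embedding, $Y\subset\P^{r-1}$ is cut out as a scheme by
linear and quadratic forms \cite{Mu}. Replace each linear form by its products
with the coordinates. Then $Y=\P(C)$ for a quadratic cone $C\subset\C^r$. Apply
Section 3 to $C$ with $G=GL(W\otimes S)$.

By Propositions \ref{prop:comp} and \ref{prop:eq}, the component of $\rho$ is
$G\times^ZQ$. Here $Q$ is given by (\ref{eq:ideal}), and $Z=(\C^*)^3$ scales the
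three summands in (\ref{eq:quiver}). The endomorphisms of the representation
attached to $u\in Q$ are the triples of scalars that commute with the arrows of
(\ref{eq:quiver}). So it is simple exactly when $(x,y')\neq0$ and $(x',y)\neq0$.

On this locus $x\ne0$ is equivalent to $y'=0$, and $x'\neq0$ is equivalent to
$y=0$. Hence the subscheme $Q^\circ=\{x\neq0,\ x'\neq0\}$ is open and closed in the
simple locus. On $Q^\circ$ the equations $x_ay'_b=x'_ay_b=0$ force $y=y'=0$ as
functions. The group $Z/\C^*=(\C^*)^2$ scales $x$ and $x'$ independently. So the
quotient of $Q^\circ$ is the subscheme of $\P^{r-1}\times\P^{r-1}$ given by
$$x_ax'_b-x_bx'_a=0,\qquad f_j(x,x')=0.$$
The first equations define the diagonal, and the second ones cut out $Y$ in it.
This proves the first statement.

An open subscheme of $\Hom(\pi_1(X),GL_n(\C))$ is thus a $PGL_n$-torsor over $Y$,
and in particular it is smooth and surjective over $Y$. Every affine scheme of
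finite type over $\Q$ is open in a projective one, so all its singularities occur.
Conversely, representation schemes in $GL_n$ are of finite type over $\Q$.
$\bigcirc$

\medskip
The irreducible locus behaves in the opposite way. Recall that $\MN$ is the moduli
space of irreducible unitary representations of $\pi_1(U)$ with prescribed local
conjugacy classes. Its germ at $[\rho]$ is the real form of $Q$ defined by $\tau$.
The real space $(H^1)^\tau$ has a complex structure given by the Hodge
decomposition. Foth \cite[Section 5]{Fo} showed that $[\rho]$ is a smooth point if
the pairing $H^1\times H^1\to H^2$ vanishes.

\begin{Th}\label{Th:MN}
Near each of its points, the set $\MN$ is analytically isomorphic to a finite union
of complex linear subspaces of $(H^1)^\tau$. The pairing $H^1\times H^1\to H^2$
vanishes, so that $[\rho]$ is a smooth point, as soon as $\MN$ is a complete
intersection at $[\rho]$ or the image of the pairing spans a space of dimension at
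most two.
\end{Th}

\proof For irreducible $\rho$ the algebra $H^0$ is central, so Theorem
\ref{Th:HR}(c) applies. The bracket respects Hodge types. Hence the torus $(\C^*)^2$
scaling $H^{1,0}$ and $H^{0,1}$ preserves $Q$ and each of its components. On $H^1$
the operators $J$ and $\tau$ differ by an element of this torus. So each component
of $Q_{\rm red}$ is a $\tau$-stable Hodge substructure, and its real points form a
complex subspace. The assertion about complete intersections is contained in
Theorem \ref{Th:HR}(c).

If $d=1$ the pairing vanishes. Let $d\geq 2$, and suppose that the span $L$ of the
pairing has dimension $1$ or $2$. By Lemma \ref{lem:J} the form $(\ ,\ )$ is
non-degenerate on $L$. Its isotropic vectors form a point or a union of two lines.
The irreducible set $\{[u,u]:u\in H^1\}$ consists of isotropic vectors, so it
cannot span $L$. This is a contradiction. $\bigcirc$

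\medskip
Both parts of the theorem are illustrated by the groups of Section 2, with $k=4$
and an empty divisor.

Take any finite graph with vertex set $E$, orient it, and form $S$, $\Pi$ and the
$\gamma_h$ as in Section 3. Let $F=\Pi$, which acts irreducibly and unitarily on
$S$. Let $\Lambda=\bigoplus_{h\in E}\Z[\sqrt{-1}]$, where $\Pi$ acts on the $h$-th
summand by the character of $\gamma_h$. A point of $\Hom_F(\Lambda,\End S)$ is a
family $(u_h)\in(\C^2)^E$. By Lemma \ref{lem:signs} the equations of $Q$ are
$u_h\otimes u_{h'}=0$ for adjacent $h,h'$. So the germ of $\MN$ is the reduced union
of the coordinate subspaces of $\C^E$ indexed by the independent sets of the graph.

Finally, the number two in Theorem \ref{Th:MN} is optimal. Let $F={\mathfrak S}_3$,
let $\sigma$ be its two-dimensional irreducible representation, and let $\Lambda$ be
the root lattice $A_2$ tensored with $\Z[\sqrt{-1}]$. The module $\End(\sigma)$
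contains $\sigma$ once, as the space of traceless symmetric matrices, and these do
not commute. Hence $Q$ is the subscheme $x^2=xy=y^2=0$ of $\C^2$, and the pairing
spans a space of dimension three. Compare the examples of \cite{dJEG}.

\noindent{\it AMS subj. class.}: \ primary 14D20, 32G08; \ secondary 14B05, 32Q15.

\end{document}
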